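\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\title{Stable commutator length on mapping class groups\\ by counting walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}

\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\maketitle

\begin{abstract}
Bestvina, Bromberg and Fujiwara determined which elements of a finite
index subgroup of a mapping class group have positive stable commutator
length. We give a short proof of their theorem. The quasi-morphisms are
obtained by counting nested translates of one pair of disjoint sets of
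markings. The geometric input is Thurston's theory of measured
laminations and Behrstock's inequality. The proof does not use
hyperbolicity of the curve graph, acylindricity, projection complexes or
quasi-trees.
\end{abstract}

\section{Introduction and statement of results}

Let $g$ be an element of a group $G$. Write $\cl(g)$ for the smallest
$n$ such that $g$ is a product of $n$ commutators, with $\cl(g)=\infty$
if there is no such $n$. The {\it stable commutator length} of $g$ is
$$\scl(g)=\liminf_{n\to\infty}\frac{\cl(g^n)}n\in[0,\infty].$$
Lower bounds for $\scl$ come from {\it quasi-morphisms}, the functions
$F:G\to\R$ whose {\it defect}
$\Delta(F)=\sup_{\alpha,\beta}|F(\alpha\beta)-F(\alpha)-F(\beta)|$ is
finite.

There are two simple reasons for which $\scl(g)$ may vanish:
\begin{enumerate}[(a)]
\item some nonzero power of $g$ is conjugate to its own inverse, in
which case $g$ is called {\it achiral} (and otherwise {\it chiral});
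\item $g=g_1\cdots g_p$, where the $g_i$ commute and have pairwise
conjugate powers $g_i^{m_i}$ with $\sum 1/m_i=0$.
\end{enumerate}

The counting quasi-morphisms of Brooks \cite{brooks} and
Epstein--Fujiwara \cite{EF} show that (a) is the only reason in free
groups and in hyperbolic groups. In mapping class groups, positivity of
$\scl$ is due to Endo--Kotschick \cite{EK1} and Korkmaz \cite{korkmaz}
for Dehn twists. For chiral pseudo-Anosov classes see Bestvina--Fujiwara
\cite{BF} and Calegari--Fujiwara \cite{CF}. Examples of type (b) appear
in \cite{EK2}.

The general case was settled by Bestvina, Bromberg and Fujiwara
\cite{BBF16}. Let $\Sigma$ be a closed orientable surface with a finite,
possibly empty, set of punctures. Every element of $MCG(\Sigma)$ has a
power that splits into commuting {\it pure components}, which are powers
of Dehn twists and pseudo-Anosov maps of subsurfaces. Group the chiral
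components into classes according to whether they have conjugate powers,
and call a class {\it essential} if it does not cancel as in (b). The
precise definitions are in Sections \ref{s:pure} and \ref{s:main}.

\begin{thmA}[{\cite{BBF16}}; Theorem \ref{main} below]
Suppose $G$ has finite index in $MCG(\Sigma)$. An element $g\in G$ has
positive stable commutator length in $G$ exactly when one of its chiral
classes of pure components is essential.
\end{thmA}

The proof in \cite{BBF16} starts from the hyperbolicity \cite{MM1} and
acylindricity \cite{tight} of curve graphs. It assembles the curve
graphs of subsurfaces into a hyperbolic space by the construction of
\cite{BBF15}, and applies that construction a second time to get a
quasi-tree. It then compares the quasi-tree with a tree \cite{manning}
and counts copies of a segment. The construction of \cite{BBF15} has
since been streamlined \cite{BBFS} and adapted to homeomorphism groups
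\cite{JL}, and there is now a short general extension theorem for
quasi-morphisms \cite{tao}. These approaches also work through an action
on a hyperbolic space.

In this paper we prove Theorem A without building a space. A {\it wall}
in a set is a pair of disjoint subsets, its {\it sides}. Two walls {\it
cross} if each side of one meets each side of the other. The proof rests
on three observations.
\begin{itemize}
\item Given an invariant family of walls that do not cross, take the
length of a longest nested chain from $x$ to $\gamma x$ and subtract the
length of a longest one from $\gamma x$ to $x$. If these lengths are
finite, the result is a quasi-morphism (Proposition \ref{count}).
\item Small neighborhoods of the two laminations of a pseudo-Anosov map
form a wall that crosses none of its translates. This follows from the
continuity of the intersection number (Proposition \ref{height}).
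\item Walls that come from overlapping subsurfaces do not cross. This is
Behrstock's inequality.
\end{itemize}
The paper \cite{BBF16} also shows, as a separate result, that the
positive values of $\scl$ on $G$ are bounded away from zero. Our
constants come from compactness and depend on $g$, so we do not reprove
that bound.

Several ideas are borrowed. Walls, their nesting and the chain count are
the annulus systems of Bowditch \cite{bowditch} with the topology
removed. Bestvina--Feighn \cite{BFe} used annuli around pseudo-Anosov
laminations, together with intersection numbers, to construct hyperbolic
graphs. Fern\'os--Forester--Tao \cite{FFT} obtain Brooks quasi-morphisms
from nested half-spaces in CAT(0) cube complexes under a non-crossing
hypothesis. Joining two chains of thick walls after discarding their end
members is familiar from the curtains of Petyt--Spriano--Zalloum
\cite{PSZ}. The statement of Lemma \ref{color} is from \cite{BBF15}. The
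algebra in the proof of Theorem \ref{main}, the choice of a class of
largest complexity and the idea of Lemma \ref{bounded} are from
\cite{BBF16}. All of these steps are proved here.

{\it Convention.} Curves are essential simple closed curves, and curves
and subsurfaces are taken up to isotopy. Except in Section
\ref{s:walls}, $G$ is a finite index subgroup of $MCG(\Sigma)$, and
``conjugate'' means conjugate in $G$. We assume that $\chi(\Sigma)<0$
and that $\Sigma$ contains a curve. Nothing is lost: a sphere with at
most three punctures has finite mapping class group, and the torus has
the same mapping class group as the once-punctured torus.

\section{Review}

We state the standard facts that we need and prove three short lemmas.

\subsection{scl}\label{s:scl}

See \cite{calegari} for the following. We have $\scl(g^n)=n\scl(g)$ for
$n>0$. If $F$ is a quasi-morphism, then $H(g)=\lim F(g^n)/n$ is a
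quasi-morphism that is {\it homogeneous}: $H(g^n)=nH(g)$ for $n\in\Z$.
A homogeneous quasi-morphism $H$ is conjugation invariant, is additive
on commuting elements, and satisfies $|H|\leq 2\Delta(H)\cl$ on $[G,G]$.
So $H(g)\neq0$ implies $\scl(g)>0$.

\subsection{Domains and pure mapping classes}\label{s:pure}

A {\it domain} is a connected subsurface $Y\subset\Sigma$, bounded by
curves, which is not a pair of pants (punctures count as holes). We
allow $Y=\Sigma$. The {\it complexity} $\xi(Y)$ is the number of
interior curves in a pants decomposition of $Y$, and is $0$ for an
annulus. A proper subdomain has smaller complexity. A curve {\it cuts}
$Y$ if it cannot be isotoped off $Y$. If no curve of $\partial Z$ cuts
$Y$, then $Y$ can be isotoped into $Z$ or into its complement. Therefore
\begin{itemize}
\item[(D)] if $Y\neq Z$ and $\xi(Y)\geq\xi(Z)$, then either a curve of
$\partial Z$ cuts $Y$, or $Y$ and $Z$ are disjoint.
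\end{itemize}
Two domains {\it overlap} if each is cut by a boundary curve of the
other. We write $G_S$ for the stabilizer in $G$ of a domain $S$.

\begin{lemma}\label{color}
There is a finite index subgroup $G_0<G$ such that for every
$\gamma\in G_0$ and every domain $S$, the domains $S$ and $\gamma S$ are
equal or overlap.
\end{lemma}

\begin{proof}
Non-conjugate elements of $\pi_1\Sigma$ remain non-conjugate in some
finite quotient \cite{stebe1,stebe2}. There are finitely many
$MCG(\Sigma)$-orbits of pairs $(a,b)$ of distinct disjoint curves. So
$\pi_1\Sigma$ has a finite quotient $Q$, with characteristic kernel, in
which $a$ is not conjugate to $b^{\pm1}$ for any such pair. Let $G_0$ be
the kernel of the action of $G$ on the conjugacy classes of $Q$. Then no
element of $G_0$ takes a curve to a distinct disjoint curve.

If $S$ and $\gamma S$ are distinct and do not overlap, they are disjoint
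by (D). Then $\gamma$ takes a nonperipheral curve of $S$, or the core if
$S$ is an annulus, to a distinct disjoint curve. Hence
$\gamma\notin G_0$.
\end{proof}

A mapping class $f$ is {\it pure} with {\it support} $S$ in two cases.
In the first, $S$ is an annulus and $f$ is a nonzero power of the Dehn
twist in $S$. In the second, $S$ is any other domain. Let $\hat S$ be
$S$ with its boundary circles collapsed to punctures, and take a
pseudo-Anosov map $\hat f$ of $\hat S$ that fixes every puncture and
every prong at a puncture. It induces a homeomorphism of $S$ fixing the
points of $\partial S$ that correspond to prongs. To get $f$, isotope
this homeomorphism to the identity on $\partial S$ without moving those
points, and extend it by the identity. This normalization, which is the
one used in \cite{BBF16}, removes the ambiguity of twisting along
$\partial S$. Thus $f$ is determined by $S$ and the mapping class of
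$\hat f$, and the construction commutes with nonzero powers and with
conjugation.

By the Nielsen--Thurston classification \cite{FM,FLP}, every mapping
class has a positive power that is a product of commuting pure classes
with distinct disjoint supports. These are its {\it pure components}.

\subsection{Curve graphs and projections}

We follow \cite[Section 2]{MM2}. Each domain $Y$ has a connected curve
graph $\cC(Y)$ with metric $d_Y$; we identify the graph with its vertex
set. If $Y$ is not an annulus, the vertices are the nonperipheral curves
of $Y$, and adjacent curves intersect at most twice. If $Y$ is an
annulus, the vertices are arcs across the compactified annular cover.
They have an antisymmetric algebraic intersection number $a\cdot b$,
which is invariant under mapping classes since these preserve the
orientation of $\Sigma$. With $T$ the Dehn twist in $Y$ in the
appropriate direction,
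\begin{equation}\label{annulus}
\begin{gathered}
d_Y(a,b)=|a\cdot b|+1\quad(a\neq b),\qquad
|a\cdot b+b\cdot c-a\cdot c|\leq1,\\
a\cdot T^na=n+O(1),
\end{gathered}
\end{equation}
where the error is universally bounded.

By a {\it marking} we mean a complete clean marking of $\Sigma$, that
is, a pants decomposition with a transversal for each curve. If $u$ is a
marking, or a multicurve with a component that cuts $Y$, it has a
nonempty {\it projection} $\pi_Y(u)\subset\cC(Y)$. Projections are
equivariant, $\pi_{\gamma Y}(\gamma u)=\gamma\pi_Y(u)$, and their
diameters are at most a universal constant $D$. Set
$d_Y(u,v)=\diam(\pi_Y(u)\cup\pi_Y(v))$. We use two facts.
\begin{itemize}
\item[(P1)] If each of $u,v$ is a curve or a marking, then $d_Y(u,v)$ is
bounded over all domains $Y$ for which it is defined
\cite[Section 2]{MM2}.
\item[(P2)] (Behrstock's inequality \cite[Theorem 4.3]{behrstock}.)
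There is $B$ such that for all overlapping domains $Y,Z$ and every
marking $x$,
$$\min\{d_Y(x,\partial Z),\,d_Z(x,\partial Y)\}\leq B.$$
\end{itemize}
Leininger found a short proof of (P2) that uses only intersections of
arcs; see \cite{mangahas1,mangahas2}.

\begin{lemma}\label{bounded}
Let $x$ be a marking and let $\phi$ be pure with support $Z$. Then
$d_Y(x,\phi^nx)$ is bounded over all $n\in\Z$ and all domains $Y\neq Z$
with $\xi(Y)\geq\xi(Z)$.
\end{lemma}

\begin{proof}
If a curve $c$ cuts $Y$ and $\phi c=c$, then
\begin{equation}\label{fixed}
d_Y(x,\phi^nx)\leq d_Y(x,c)+d_{\phi^{-n}Y}(c,x).
\end{equation}
Together with (P1), this handles the case when a curve of $\partial Z$
cuts $Y$. Otherwise $Y$ and $Z$ are disjoint by (D), so $\phi Y=Y$. If
$Y$ is not an annulus, $\phi$ acts trivially on $\cC(Y)$ and
$d_Y(x,\phi^nx)\leq D$. If $Y$ is an annulus then so is $Z$, and there
is a curve $c$ that cuts $Y$ and misses $Z$. By \eqref{annulus}, after
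twisting $c$ in $Y$ a suitable number of times, $d_Y(x,c)$ is at most a
universal constant. Now use \eqref{fixed} again.
\end{proof}

\subsection{Measured laminations}\label{s:ml}

Let $S$ be a domain other than an annulus, and let $\ML$ be the space of
nonzero compactly supported measured laminations on $\hat S$. The
following facts belong to Thurston's theory \cite{FLP,FM}. The
projectivization $\PML$ is compact. The intersection number $i$ is
continuous, symmetric, homogeneous in each variable and invariant under
mapping classes, and $i(\nu,\nu)=0$. Fix a finite set $P$ of curves that
fills $S$. The function
$$\|\nu\|=\sum_{p\in P}i(p,\nu)$$
is positive on $\ML$. For each $R$, only finitely many curves $a$ have
$\|a\|\leq R$, and only finitely many $\gamma\in MCG(\hat S)$ have
$\sum_{p\in P}\|\gamma p\|\leq R$.

A pure class $\phi$ with support $S$ has attracting and repelling
laminations $\mu^+,\mu^-\in\ML$, with $\phi\mu^\pm=s^{\pm1}\mu^\pm$ for
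some $s>1$. They are minimal, filling and uniquely ergodic, so
\begin{equation}\label{ue}
i(\nu,\mu^\pm)=0\iff[\nu]=[\mu^\pm].
\end{equation}
In particular $i(\nu,\mu^+)+i(\nu,\mu^-)$ never vanishes, and
compactness gives $C$ with
\begin{equation}\label{norms}
C^{-1}\|\nu\|\leq i(\nu,\mu^+)+i(\nu,\mu^-)\leq C\|\nu\|
\qquad(\nu\in\ML).
\end{equation}
The next lemma is a form of the well-known discreteness of the orbit of
a pseudo-Anosov axis.

\begin{lemma}\label{discrete}
Let $f,\phi\in G$ be pure with support $S$ and with laminations
$\lambda^\pm$ and $\mu^\pm$ respectively. Suppose $\gamma_j\in G_S$ and
$[\gamma_j\mu^\pm]\to[\lambda^\pm]$ for both signs. Then a positive
power of $\phi$ is conjugate to a positive power of $f$.
\end{lemma}

\begin{proof}
The product $\|\gamma_j\mu^+\|\,\|\gamma_j\mu^-\|$ is bounded, because
$$\frac{i(\mu^+,\mu^-)}{\|\gamma_j\mu^+\|\,\|\gamma_j\mu^-\|}
\longrightarrow
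\frac{i(\lambda^+,\lambda^-)}{\|\lambda^+\|\,\|\lambda^-\|}>0.$$
Choose $\beta_j\in\gamma_j\langle\phi\rangle$ so that
$\|\beta_j\mu^+\|/\|\beta_j\mu^-\|\in[1,s^2]$. The product is unchanged,
so both $\|\beta_j\mu^\pm\|$ are bounded. By \eqref{norms},
$\sum_{p\in P}\|\beta_j^{-1}p\|$ is bounded too. Hence the images
$\hat\gamma_j\in MCG(\hat S)$ lie in finitely many left cosets of
$\langle\hat\phi\rangle$. The convergent sequences $[\gamma_j\mu^\pm]$
therefore take finitely many values, and some $\gamma=\gamma_j$ has
$[\gamma\mu^\pm]=[\lambda^\pm]$.

Now apply the same argument to the sequence $f^j\gamma$. Two of its
terms have images in the same coset, so
$\hat\gamma^{-1}\hat f^a\hat\gamma=\hat\phi^b$ for some $a>0$ and
$b\in\Z$. The left side has attracting lamination $[\mu^+]$, so $b>0$.
A pure class with support $S$ is determined by its image in
$MCG(\hat S)$, and thus $\gamma^{-1}f^a\gamma=\phi^b$.
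\end{proof}

\section{Construction of quasi-morphisms}

\subsection{Counting walls}\label{s:walls}

A {\it wall} in a set $X$ is an ordered pair $W=(W^-,W^+)$ of disjoint
subsets, which need not cover $X$. It {\it separates $x$ from $y$} if
$x\in W^-$ and $y\in W^+$; the order of $x$ and $y$ matters. Walls $V,W$
{\it cross} if all four sets $V^\pm\cap W^\pm$ are nonempty. Write
$$V<W\quad\text{if}\quad V^+\cup W^-=X.$$
This implies $V^-\subset W^-$ and $V^+\supset W^+$, so the relation is
transitive. A {\it chain} of length $n\geq0$ is a sequence
$W_1<\dots<W_n$.

Fix a family $\cW$ of walls. For $E,E'\subset X$, let
$N(E,E')\in[0,\infty]$ be the supremum of the lengths of chains in $\cW$
{\it from $E$ to $E'$}, meaning that $E\subset W_i^-$ and
$E'\subset W_i^+$ for every $i$. We abbreviate $\{x\}$ to $x$ and
$\{y,z\}$ to $yz$.

\begin{lemma}\label{tripod}
If no two walls of $\cW$ cross, then for all $x,y,z\in X$
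$$N(x,yz)+N(xz,y)-2\ \leq\ N(x,y)\ \leq\ N(x,yz)+N(xz,y)+1.$$
\end{lemma}

\begin{proof}
Take a chain from $x$ to $y$. The members with $z\in W^+$ form a chain
from $x$ to $yz$, and those with $z\in W^-$ form a chain from $xz$ to
$y$. At most one member is left over, since $V<W$ forces
$z\in V^+\cup W^-$. This proves the upper bound.

For the lower bound, take chains $V_1<\dots<V_r$ from $x$ to $yz$ and
$W_1<\dots<W_s$ from $xz$ to $y$. Each is a chain from $x$ to $y$, so we
may assume $r,s\geq2$. We have
$$x\in V_r^-\cap W_1^-,\qquad z\in V_r^+\cap W_1^-,\qquad
y\in V_r^+\cap W_1^+.$$
Since $V_r$ and $W_1$ do not cross, $V_r^-\cap W_1^+=\emptyset$. So a
point outside $V_{r-1}^+$ lies in $V_r^-$, hence outside $W_1^+$, hence
in $W_2^-$. That is, $V_{r-1}<W_2$, and
$V_1<\dots<V_{r-1}<W_2<\dots<W_s$ is a chain from $x$ to $y$.
\end{proof}

Now let a group $G$ act transitively on $X$. Fix a point $x_0\in X$, a
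wall $W$ and a finite index subgroup $G_0<G$. For each coset
$\kappa\in G/G_0$, let $N_\kappa$ be the count defined by the family
$\{\gamma W\mid\gamma\in\kappa\}$, and put
$$\ell(\gamma)=\sum_{\kappa\in G/G_0}N_\kappa(x_0,\gamma x_0).$$

\begin{prop}\label{count}
Assume that
\begin{enumerate}[(i)]
\item $W$ does not cross $\gamma W$ for any $\gamma\in G_0$, and
\item $G$ has a symmetric generating set $A$ such that no translate of
$W$ separates $x_0$ from $\alpha x_0$ for any $\alpha\in A$.
\end{enumerate}
Then $\ell$ is finite, and $F(\gamma)=\ell(\gamma)-\ell(\gamma^{-1})$ is
a quasi-morphism on $G$ with defect at most $9[G:G_0]$.
\end{prop}

\begin{proof}
By (i), Lemma \ref{tripod} applies to each $N_\kappa$. Its upper bound
gives $N_\kappa(x,y)\leq N_\kappa(x,z)+N_\kappa(z,y)+1$. By (ii),
$N_\kappa(\gamma x_0,\gamma\alpha x_0)=0$ for $\gamma\in G$ and
$\alpha\in A$. Induction on word length shows that $N_\kappa$ is finite.

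Let $F_\kappa(x,y)=N_\kappa(x,y)-N_\kappa(y,x)$. Given $x,y,z$, set
$e_x=N_\kappa(x,yz)-N_\kappa(yz,x)$ and define $e_y,e_z$ in the same
way. By Lemma \ref{tripod}, $F_\kappa(x,y)$ is within $3$ of $e_x-e_y$.
Summing around the triangle,
$$|F_\kappa(x,y)+F_\kappa(y,z)+F_\kappa(z,x)|\leq9.$$
Since $G$ permutes the cosets, $\sum_\kappa N_\kappa$ is $G$-invariant.
Hence $\sum_\kappa F_\kappa(\beta x_0,\beta\gamma x_0)=F(\gamma)$ for
all $\beta,\gamma\in G$. Take
$(x,y,z)=(x_0,\beta x_0,\beta\gamma x_0)$ and sum over $\kappa$.
\end{proof}

\subsection{The wall of a pure mapping class}

\begin{prop}\label{height}
Let $f\in G$ be pure with support $S$. There are a function
$h:\cC(S)\to\R$ and constants $L,\tau>0$ with the following properties,
where $U_K$ denotes the wall $(\{h\leq-K\},\{h\geq K\})$ in $\cC(S)$.
\begin{enumerate}[(a)]
\item $|h(f^na)-h(a)-n\tau|\leq L$ for all $a\in\cC(S)$ and $n\in\Z$.
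\item $h$ is $L$-Lipschitz.
\item For all large $K$, no $G_S$-translate of $U_K$ crosses $U_K$.
\item Let $c\in\cC(S)$ and let $\phi\in G$ be pure with support $S$.
Suppose no positive power of $\phi$ is conjugate to a positive power of
$f$. Then for all large $K$, no $G_S$-translate of $U_K$ separates $c$
from any $\phi^nc$ with $n>0$.
\end{enumerate}
\end{prop}

\begin{proof}
First suppose $S$ is an annulus. Reversing the sign of the intersection
number if necessary, we have $a\cdot f^na=n\tau+O(1)$ with $\tau>0$. Fix
a vertex $a_0$ and let $h(a)=a_0\cdot a$. By \eqref{annulus},
$h(b)-h(a)$ is within $1$ of $a\cdot b$, which gives (a) and (b). It
also shows that $a\cdot b\geq2K-1$ whenever a $G_S$-translate of $U_K$
separates $a$ from $b$. Two crossing translates would give vertices
$a,b$ for which both $a\cdot b$ and $b\cdot a$ are at least $2K-1$, so
(c) holds for $K\geq1$. In (d), $\phi$ and $f$ twist in opposite
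directions. So $c\cdot\phi^nc$ is bounded above for $n>0$, and (d)
follows.

Now suppose $S$ is not an annulus. Let $\lambda^\pm$ be the laminations
of $f$, with $f\lambda^\pm=t^{\pm1}\lambda^\pm$ and $t>1$, and define
$$h(\nu)=\log\frac{i(\nu,\lambda^-)}{i(\nu,\lambda^+)}.$$
Up to scale this is the balance time of \cite{MM1}. By \eqref{ue}, $h$
is a continuous map $\PML\to[-\infty,\infty]$ that takes the value
$\pm\infty$ exactly at $[\lambda^\pm]$. So $h$ is finite on curves, and
by compactness the sets $\{\pm h\geq K\}$ shrink to $[\lambda^\pm]$ as
$K\to\infty$.

\medskip
{\it Proof of (a).} We have $h(f\nu)=h(\nu)+\tau$ with $\tau=2\log t$.

\medskip
{\it Proof of (b).} We use the limiting argument of Kobayashi and Luo
(see \cite{MM1}). If $h$ is not Lipschitz, there are adjacent curves
$a_j,b_j$ with $h(b_j)-h(a_j)\to\infty$. After applying powers of $f$
and passing to a subsequence, $h(a_j)\in[0,\tau]$ and
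$a_j/\|a_j\|\to\nu$ in $\ML$. Then $h(b_j)\to\infty$, so
$[b_j]\to[\lambda^+]$ and $\|b_j\|\to\infty$. Since $i(a_j,b_j)\leq2$
and $\|a_j\|\geq1$, we get $i(\nu,\lambda^+)=0$. This contradicts
$h(\nu)\in[0,\tau]$.

\medskip
{\it Proof of (c).} The inequality
\begin{equation}\label{cross}
i(a,a')\,i(b,b')<i(a,b)\,i(a',b')
\end{equation}
defines an open subset of $\PML^4$, and it holds when $a=a'=\lambda^-$
and $b=b'=\lambda^+$. So for large $K$ it holds whenever
$a,a'\in U_K^-$ and $b,b'\in U_K^+$. By invariance of $i$, the same is
true for every translate $V$ of $U_K$. If $V$ crosses $U_K$, choose
$$a\in U_K^-\cap V^-,\quad a'\in U_K^-\cap V^+,\quad
b\in U_K^+\cap V^-,\quad b'\in U_K^+\cap V^+.$$
Then $U_K$ gives \eqref{cross} while $V$ gives the reverse inequality,
which is absurd.

\medskip
{\it Proof of (d).} Let $\mu^\pm$ and $s$ be the laminations and stretch
factor of $\phi$, and let $\gamma\in G_S$ and $n\in\Z$. By (b), the
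numbers $h(\gamma\phi^np)$, $p\in P$, are within $L\max_pd_S(c,p)$ of
$h(\gamma\phi^nc)$. The number
$$\log\frac{\sum_{p}i(\gamma\phi^np,\lambda^-)}
{\sum_{p}i(\gamma\phi^np,\lambda^+)}
=\log\frac{\|\phi^{-n}\gamma^{-1}\lambda^-\|}
{\|\phi^{-n}\gamma^{-1}\lambda^+\|}$$
lies between the smallest and the largest of them. Applying
\eqref{norms} to both norms, we find $M$, independent of $\gamma$ and
$n$, such that $h(\gamma\phi^nc)$ is within $M$ of
$$r_\gamma(n)=\log
\frac{s^{2n}\,i(\gamma\mu^+,\lambda^-)+i(\gamma\mu^-,\lambda^-)}
{s^{2n}\,i(\gamma\mu^+,\lambda^+)+i(\gamma\mu^-,\lambda^+)}.$$
The fraction is a linear fractional function of $s^{2n}$ with
nonnegative coefficients. So $r_\gamma$ is monotone, and
$r_\gamma(n)\to h(\gamma\mu^\pm)$ as $n\to\pm\infty$.

Suppose $K>M$ and $\gamma^{-1}U_K$ separates $c$ from $\phi^nc$ for some
$n>0$. Then $r_\gamma(0)\leq M-K$ and $r_\gamma(n)\geq K-M$. Hence
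$r_\gamma$ is increasing, and
$$h(\gamma\mu^-)\leq M-K,\qquad h(\gamma\mu^+)\geq K-M.$$
If this happened for arbitrarily large $K$, there would be
$\gamma_j\in G_S$ with $[\gamma_j\mu^\pm]\to[\lambda^\pm]$. Lemma
\ref{discrete} and the hypothesis on $\phi$ rule this out.
\end{proof}

\section{Stable commutator length on mapping class groups}\label{s:main}

Let $g\in G$. Taking a positive power does not affect whether
$\scl(g)>0$. So we may assume that $g$ is the product of its pure
components $g_1,\dots,g_k$ and, since $G$ has finite index, that they
all lie in $G$.

Two chiral components are {\it equivalent} if they have conjugate
nonzero powers, and we call the equivalence classes {\it chiral
classes}. For a chiral class $\{g_i\mid i\in I\}$, choose nonzero
integers $m_i$ such that the elements $g_i^{m_i}$ are all conjugate. The
class is {\it essential} if
$$\sum_{i\in I}\frac1{m_i}\neq0.$$
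This does not depend on the choice. Indeed, conjugate powers of a pure
class have exponents of equal absolute value, so by chirality the $m_i$
are unique up to a common factor.

\begin{thm}\label{main}
Let $G$ have finite index in $MCG(\Sigma)$ and let $g\in G$. If some
chiral class of $g$ is essential, then $\scl(g)>0$. Otherwise
$\scl(g)=0$.
\end{thm}

\begin{proof}
We begin with the components that contribute nothing. If $g_i$ is
achiral, say $\gamma g_i^m\gamma^{-1}=g_i^{-m}$, then
$g_i^{2mn}=[g_i^{mn},\gamma]$ for all $n$. Next let
$\{g_i\mid i\in I\}$ be a chiral class that is not essential, with
$g_i^{m_i}=\gamma_iu\gamma_i^{-1}$. If every $m_i$ divides $n$, then
$$g_i^n=[\gamma_i,u^{n/m_i}]\,u^{n/m_i}.$$
Conjugates of commutators are commutators and $\sum n/m_i=0$, so
$\prod_{i\in I}g_i^n$ is a product of $|I|$ commutators. Write $g=g'g''$,
where $g'$ is the product of the components in essential classes and
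$g''$ is the product of the rest. We have shown that
$\cl((g'')^n)\leq k$ for all sufficiently divisible $n$, so
$\scl(g'')=0$. This proves the second assertion.

Now suppose there is an essential class. Among all components in
essential classes choose one, $f$, whose support $S$ has the largest
complexity. Renumber so that $f=g_1$ and its class is
$\{g_1,\dots,g_p\}$. Let $\Phi$ be the finite set consisting of $f^{-1}$
and of $g_j^{\pm1}$ for all $g_j$ in the other essential classes. Since
$f$ is chiral and is not equivalent to any of these $g_j$, no element of
$\Phi$ has a positive power conjugate to a positive power of $f$.

Fix a marking $x_0$ and let $X=Gx_0$. Take $G_0$ from Lemma \ref{color},
and $h,L,\tau,U_K$ from Proposition \ref{height}. For $K>0$ define a
wall $W$ in $X$ by
$$W^\pm=\{x\in X\mid\pi_S(x)\subset U_K^\pm\}.$$
The sides of $\gamma W$ are given by
$\pi_{\gamma S}(x)\subset\gamma U_K^\pm$. Since $h$ is $L$-Lipschitz,
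\begin{equation}\label{thick}
\text{if $\gamma W$ separates $x$ from $y$, then }
d_{\gamma S}(x,y)\geq2K/L.
\end{equation}

\medskip
{\bf Claim 1.} For all large $K$, the hypotheses of Proposition
\ref{count} hold.

\medskip
{\it Proof of Claim 1.} The group $G$ is finitely generated, so (ii)
follows from \eqref{thick} and (P1). For (i), let $\gamma\in G_0$.
Suppose first that $\gamma S=S$. If $W$ and $\gamma W$ crossed, then by
projecting four markings to $S$ we would see that $U_K$ and $\gamma U_K$
cross, contrary to Proposition \ref{height}(c).

Otherwise $S$ and $Y=\gamma S$ overlap. By (P2), $X$ is the union of
$$\{x\mid d_S(x,\partial Y)\leq B\}\qquad\text{and}\qquad
\{x\mid d_Y(x,\partial S)\leq B\}.$$
If $K>LB$, then by \eqref{thick} the first set misses a side of $W$ and
the second misses a side of $\gamma W$. These two sides are disjoint, so
the walls do not cross.

\medskip
{\bf Claim 2.} For all large $K$, we have $\ell(\phi^n)=0$ for every
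$\phi\in\Phi$ and every $n>0$.

\medskip
{\it Proof of Claim 2.} Let $Z$ be the support of $\phi$, so that
$\xi(Z)\leq\xi(S)$. We show that for large $K$ no translate $\gamma W$
separates $x_0$ from any $\phi^nx_0$ with $n>0$. For the translates with
$\gamma S\neq Z$, this follows from \eqref{thick} and Lemma
\ref{bounded}. If there are translates with $\gamma S=Z$, fix
$\beta\in G$ with $\beta S=Z$ and a vertex $c\in\pi_S(\beta^{-1}x_0)$.
These translates are the walls $\beta\alpha W$ with $\alpha\in G_S$. If
$\beta\alpha W$ separates $x_0$ from $\phi^nx_0$, then $\alpha U_K$
separates $c$ from $(\beta^{-1}\phi\beta)^nc$. For large $K$ this is
excluded by Proposition \ref{height}(d).

\medskip
Fix $K$ for which both claims hold.

\medskip
{\bf Claim 3.} There is $m>0$ such that $\ell(f^{mn})\geq n-1$ for all
$n>0$.

\medskip
{\it Proof of Claim 3.} If $x\notin W^+$, then $h<K+LD$ on $\pi_S(x)$.
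By Proposition \ref{height}(a), it follows that $f^{-m}x\in W^-$ as soon
as $m\tau\geq2K+LD+L$. So $W<f^mW$ for all large $m$. Again by
Proposition \ref{height}(a), we can choose such an $m$ with
$f^{-m}x_0\in W^-$, $f^mx_0\in W^+$ and $f^m\in G_0$. Then
$$f^mW<f^{2m}W<\dots<f^{(n-1)m}W$$
is a chain of $G_0$-translates of $W$ from $x_0$ to $f^{mn}x_0$.

\medskip
Let $H$ be the homogenization of the quasi-morphism
$F(\gamma)=\ell(\gamma)-\ell(\gamma^{-1})$. Since $f^{-1}\in\Phi$,
Claims 2 and 3 give $H(f)\geq1/m$. By Claim 2, $H$ vanishes on the
components in the other essential classes. Also $H(g'')=0$, because
$\scl(g'')=0$. Finally, conjugation invariance gives
$m_iH(g_i)=m_1H(f)$ for $i\leq p$. As the components commute,
$$H(g)=\sum_{i=1}^pH(g_i)=m_1H(f)\sum_{i=1}^p\frac1{m_i}\neq0.$$
Therefore $\scl(g)>0$.
\end{proof}

\end{document}
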